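\documentclass[a4paper,10pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\makeatletter\let\c@equation=\c@theorem\makeatother
\renewcommand{\theequation}{\thetheorem}

\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\hocolim}{hocolim}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\des}{des}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IQ}{\mathbb{Q}}
\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\calb}{\mathcal{B}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calk}{\mathcal{K}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\bfK}{\mathbf{K}}
\newcommand{\bfKinfty}{\mathbf{K}^{\infty}}
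\newcommand{\COP}{{\mathcal{C}\mathrm{op}}}

\title{From Hecke algebras to Steinberg algebras in the Farrell-Jones Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hecke algebras, Steinberg algebras, algebraic $K$-theory, assembly maps.}
\subjclass[2020]{20C08, 19D35, 19D50, 22A22}

\begin{document}

\begin{abstract}
  We associate to an arbitrary totally disconnected group $G$ an ample groupoid $\calg$
  with torsionfree isotropy groups. For every coefficient ring containing $\IQ$ and in
  every degree, we show that the obstruction group to the $K$-theoretic Farrell-Jones
  Conjecture for the Hecke algebra of $G$ embeds into the corresponding group for the
  Steinberg algebra of $\calg$. Hence the conjecture for Steinberg algebras of torsionfree
  ample groupoids implies the conjecture for the Hecke algebras of all totally
  disconnected groups. No geometric hypothesis on $G$ is needed.
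\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $G$ be a td-group and let $R$ be a unital ring with $\IQ\subseteq R$. The
\emph{Farrell-Jones Conjecture for Hecke algebras} predicts that the assembly map
\begin{equation}\label{eq:assembly-G}
  H_n^G(E_{\COP}(G);\bfK_R)\to K_n(\calh(G;R))
\end{equation}
is bijective for all $n\in\IZ$, provided that $R$ is uniformly regular. Here $\COP$ is the
family of compact open subgroups. The conjecture was stated for $R=\IC$ by
L\"uck-Reich~\cite{LR} and in general by Bartels-L\"uck~\cite{BL-inheritance}. Bartels and
L\"uck proved it for covirtually infinite cyclic groups in~\cite{BL-Hecke} and for closed
subgroups of reductive $p$-adic groups in~\cite{BL-padic}.

The proof in~\cite{BL-padic} follows the strategy for discrete groups, but meets a
substantial new difficulty. The subgroups which stabilize flow lines are not open, and
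their homogeneous spaces need not carry invariant metrics. This leads to foliated control,
and to an extra assumption on the flow space which is verified for Bruhat-Tits buildings,
see~\cite{BL-almost}. One would like to dispose of the compact open subgroups beforehand,
by an argument which does not depend on the geometry of $G$. We show that this is possible
for every td-group.

The price is that groups are replaced by groupoids. Let $\calg$ be an ample Hausdorff
groupoid. We call it \emph{torsionfree}, if all its isotropy groups are torsionfree. Its
\emph{Steinberg algebra} $R\calg$ consists of the locally constant compactly supported
functions $\calg\to R$, see~\cite{Steinberg}. There is an assembly map
\begin{equation}\label{eq:assembly-groupoid}
  H_n(\calg;\bfKinfty(R))\to K_n(R\calg),
\end{equation}
whose definition we recall in Subsection~\ref{subsec:groupoid-assembly}. If $\calg$ is a
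discrete group, this is the classical assembly map
$H_n(B\calg;\bfKinfty(R))\to K_n(R\calg)$. The \emph{Farrell-Jones Conjecture for
Steinberg algebras}, proposed by Xin Li, predicts that~\eqref{eq:assembly-groupoid} is
bijective for torsionfree $\calg$ and regular $R$, see~\cite{ACM}. For recent computations
in this setting we refer to~\cite{CL}.

Denote by $\Wh^G_n(R)$ and $\Wh_n(\calg;R)$ the homotopy groups of the cofibers of the maps
of spectra underlying~\eqref{eq:assembly-G} and~\eqref{eq:assembly-groupoid}. Each of the
two conjectures says that these groups vanish.

\begin{theorem}[Main Theorem]\label{the:main}
  For every td-group $G$ there is a second countable torsionfree ample Hausdorff groupoid
  $\calg$ with compact unit space such that we get, for every unital ring $R$ with
  $\IQ\subseteq R$ and every $n\in\IZ$, an injective homomorphism
  \[
    \Wh^G_n(R)\to\Wh_n(\calg;R),
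  \]
  which is natural in $R$.
\end{theorem}

The groupoid is explicit and does not depend on $R$. No regularity is assumed in
Theorem~\ref{the:main}. For regular rings we obtain the following consequences.

\begin{corollary}\label{cor:main}
  Let $G$ and $\calg$ be as in Theorem~\ref{the:main}, let $T$ be the unit space of
  $\calg$, and let $R$ be a regular ring with $\IQ\subseteq R$. Then:
  \begin{enumerate}
  \item\label{cor:main:implies} If~\eqref{eq:assembly-groupoid} is bijective for all $n$,
    then so is~\eqref{eq:assembly-G}. In particular, the Farrell-Jones Conjecture for
    Steinberg algebras implies the one for the Hecke algebras of all td-groups;
  \item\label{cor:main:K0} The cokernel of
    $\bigoplus_{L\in\COP}K_0(\calh(L;R))\to K_0(\calh(G;R))$ embeds into the cokernel of
    $K_0(C(T;R))\to K_0(R\calg)$;
  \item\label{cor:main:negative} For $n\le-1$ the group $K_n(\calh(G;R))$ embeds into
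    $K_n(R\calg)$;
  \item\label{cor:main:Nil} For all $n\in\IZ$ the group $N\!K_n(\calh(G;R))$ embeds into
    $N\!K_n(R\calg)$.
  \end{enumerate}
\end{corollary}

We do not prove that $\Wh_n(\calg;R)$ vanishes, so this paper does not settle the
Farrell-Jones Conjecture for Hecke algebras. It reduces that conjecture, in full
generality, to a statement about \'etale groupoids in which neither compact subgroups nor
their representations occur.

Theorem~\ref{the:main} is deduced from the next result. Consider a compact open subgroup
$L\subseteq G$ and an open subgroup $L'\subseteq L$. Let $\Omega(L,L')$ be the compact
$G$-space of all set-theoretic sections of the projection $G/L'\to G/L$. The groups
$\Wh_n^G(A)$ are defined more generally for smooth $G$-rings $A$, see
Section~\ref{sec:smooth-rings}.

\begin{theorem}[Injectivity]\label{the:injectivity}
  For every smooth $G$-ring $A$ over $\IQ$ and every $n\in\IZ$, the inclusion of the
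  constant functions induces an injection
  \[
    \Wh_n^G(A)\to\Wh_n^G\bigl(C(\Omega(L,L');A)\bigr).
  \]
\end{theorem}

A $G$-fixed point in $\Omega(L,L')$ would give a retraction, but there is none unless
$L'=L$. The analogous statement for the $K$-groups themselves is false, as one sees for a
non-trivial finite group $G=L$ with $L'=\{e\}$ and $A=\IQ$.

We sketch the proof. The ring of locally constant functions on $\Omega(L,L')$ is a tensor
product of finite-dimensional algebras indexed by $G/L$. We write it as a filtered colimit
of non-commutative rings, in which two factors commute only if they are joined by an edge
of a locally finite graph on $G/L$. Each of these rings acts on a Fock space, which is
graded by the elements of a right-angled Coxeter group. The generators act at the left end
of a word. They leave its right end unchanged, as soon as the word contains one letter
which is far away. Moreover, the right end of a non-empty word has compact stabilizer in
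$G$. This allows us to split off the contribution of the empty word, which is
$\Wh^G_n(A)$.

Several ingredients are known. Coinduction is a standard way to produce free actions on
Cantor sets, see Hjorth-Molberg~\cite{HM} and Braun-Sauer~\cite{BS}. Such actions play an
important role in the recent proof of the Bass Conjecture~\cite{OpenAI}, where one returns
to the group by integrating against an invariant measure. Classes in $K$-theory cannot be
integrated, and Theorem~\ref{the:injectivity} is a substitute for integration in the case
of coinduction from compact open subgroups. Our Fock space is the algebraic version of the
one for graph products of operator algebras, see M{\l}otkowski~\cite{Ml} and
Caspers-Fima~\cite{CF}. The use of Fock spaces and Toeplitz extensions in $K$-theory is
familiar from the work of Cuntz~\cite{Cuntz}, Germain~\cite{Germain} and
Pimsner~\cite{Pimsner}. The topological $K$-theory of Bernoulli shifts over discrete groups
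has been computed in~\cite{CEKN}, assuming the Baum-Connes Conjecture with coefficients.
We cannot assume an isomorphism conjecture, since we want to study its possible failure.

\subsection{Conventions and notations}\label{subsec:conventions}

\begin{itemize}
\item By a td-group we mean a second countable Hausdorff topological group which is
  locally compact and totally disconnected;
\item A $G$-set is \emph{smooth}, if its isotropy groups are open. A smooth $G$-set is
  \emph{proper}, if they are also compact;
\item Rings and ring homomorphisms need not be unital. A ring has \emph{local units}, if
  for each of its finite subsets there is an idempotent which acts on this subset as a
  two-sided unit. This is equivalent to having an approximate unit in the sense
  of~\cite{BL-Hecke};
\item A unital ring is \emph{regular}, if it is Noetherian and every finitely generated
  module has finite projective dimension;
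\item We write $\bfKinfty$ for non-connective $K$-theory. For a $\IZ$-category it is
  defined by first adjoining finite sums and then passing to the idempotent completion;
\item We write $C(X;A)$ for the locally constant functions $X\to A$, and $C_c(X;A)$ for
  those with compact support.
\end{itemize}

\section{Smooth $G$-rings and the cofiber of the assembly map}\label{sec:smooth-rings}

Fix a unital subring $k\subseteq\IQ$. All tensor products are taken over $k$. We call a
compact open subgroup of $G$ \emph{good}, if the index of each of its open subgroups is
invertible in $k$, and we assume that $G$ has a good subgroup. For the results of the
introduction one takes $k=\IQ$, and then every compact open subgroup is good. Other choices
of $k$ will be used in Section~\ref{sec:characteristic-p}.

\subsection{Hecke algebras with coefficients}

\begin{definition}
  A \emph{smooth $G$-ring} is a $k$-algebra $A$ with local units together with an action of
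  $G$ by $k$-algebra automorphisms, for which every element has an open stabilizer.
\end{definition}

Let $\mu$ be a left Haar measure which assigns the value $1$ to some good subgroup. It
takes values in $k$ on compact open sets and values in $k^\times$ on good subgroups. The
\emph{Hecke algebra} $\calh(G;A)$ is $C_c(G;A)$ with the product
\[
  (s\cdot s')(g)=\int_G s(h)\cdot h\bigl(s'(h^{-1}g)\bigr)\,d\mu(h).
\]
For an idempotent $a\in A$ and a good subgroup $U$ fixing $a$, let $a_U$ be the function
with value $\mu(U)^{-1}a$ on $U$ and value $0$ elsewhere. These elements are idempotent,
and they are local units for $\calh(G;A)$.

Let $S$ be a smooth $G$-set. Following~\cite{BL-inheritance,BL-padic} we define a
$\IZ$-category $\calb(G;A)[S]$. Its objects are triples $(x,a,U)$ consisting of $x\in S$,
an idempotent $a\in A$, and a good subgroup $U$ fixing $x$ and $a$. A morphism
$(x,a,U)\to(x',a',U')$ is an element $s\in\calh(G;A)$ with
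\[
  s=a'_{U'}\cdot s\cdot a_U \quad\text{and}\quad \supp(s)\subseteq\{g\in G\mid gx=x'\}.
\]
Put $\bfK_A(S)=\bfKinfty(\calb(G;A)[S])$. This is a covariant functor in $S$ and in $A$.
There are no non-zero morphisms between objects lying over different orbits, and $(x,a,U)$
is isomorphic to $(gx,ga,gUg^{-1})$ by a morphism supported on $gU$. Hence we get a weak
equivalence, natural in $A$,
\begin{equation}\label{eq:orbits}
  \bigvee_{Gx\in G\backslash S}\bfKinfty(\calh(G_x;A))\xrightarrow{\simeq}\bfK_A(S).
\end{equation}
If $R$ is a unital $\IQ$-algebra with trivial action, then $(x,a,U)$ is a retract of
$(x,1,U)$, and $\bfK_R$ is the functor appearing in~\eqref{eq:assembly-G}.

Put $S_0=\coprod_{L\in\COP}G/L$. The geometric realization of the simplicial $G$-set
$[m]\mapsto S_0^{m+1}$ has compact open isotropy groups, and its $L$-fixed point set is
contractible for every $L\in\COP$. So it is a model for $E_{\COP}(G)$, and the assembly
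map in the sense of~\cite{DL} is induced by
\begin{equation}\label{eq:simplicial-assembly}
  \hocolim_{[m]\in\Delta^{\mathrm{op}}}\bfK_A(S_0^{m+1})\to\bfK_A(G/G).
\end{equation}

\begin{definition}
  Let $\Wh_n^G(A)$ be the $n$-th homotopy group of the cofiber
  of~\eqref{eq:simplicial-assembly}.
\end{definition}

\subsection{Formal properties}

\begin{lemma}\label{lem:formal}\
  \begin{enumerate}
  \item\label{lem:formal:colim} The functor $\Wh^G_n$ commutes with filtered colimits of
    smooth $G$-rings. The structure maps need not be injective;
  \item\label{lem:formal:excision} If $I\subseteq A$ is a $G$-invariant ideal with local
    units, then there is a natural long exact sequence
    \[
      \cdots\to\Wh_n^G(I)\to\Wh_n^G(A)\to\Wh_n^G(A/I)\to\Wh_{n-1}^G(I)\to\cdots;
    \]
  \item\label{lem:formal:additivity} If $f,f'\colon A\to A'$ are homomorphisms of smooth
    $G$-rings with $f(A)f'(A)=f'(A)f(A)=0$, then $(f+f')_*=f_*+f'_*$;
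  \item\label{lem:formal:Morita} Let $M$ be a smooth $G$-ring and let $p\in M$ be a
    $G$-fixed idempotent with $pMp=kp\cong k$ and $MpM=M$. Then $A\to A\otimes M$,
    $a\mapsto a\otimes p$, induces isomorphisms on $\Wh^G_*$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By~\eqref{eq:orbits} and~\eqref{eq:simplicial-assembly},
  assertions~\eqref{lem:formal:colim},~\eqref{lem:formal:excision}
  and~\eqref{lem:formal:Morita} follow from the corresponding statements for the functors
  $A\mapsto\bfKinfty(\calh(H;A))$, where $H\subseteq G$ is an open subgroup.

  \eqref{lem:formal:colim} An element of $\calh(H;A)$ takes only finitely many values.
  Hence $\calh(H;-)$ commutes with filtered colimits, and so does $K$-theory.

  \eqref{lem:formal:excision} The sequence
  $0\to\calh(H;I)\to\calh(H;A)\to\calh(H;A/I)\to0$ is exact. The ring $\calh(H;I)$ has
  local units, and such rings satisfy excision in algebraic $K$-theory,
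  see~\cite{SW,Suslin}.

  \eqref{lem:formal:additivity} The map $f+f'$ is the composite of the diagonal
  $A\to A\times A$ and the homomorphism $(a,a')\mapsto f(a)+f'(a')$.
  By~\eqref{lem:formal:excision} the two inclusions and the two projections induce
  mutually inverse isomorphisms between $\Wh_n^G(A)^2$ and $\Wh_n^G(A\times A)$.

  \eqref{lem:formal:Morita} Multiplication with $p$ defines an idempotent multiplier of
  $\calh(H;A\otimes M)$, whose corner is $\calh(H;A)$. Since $MpM=M$, the ideal generated by
  this corner contains $b_U$ for every idempotent $b\in A\otimes M$ and all sufficiently
  small $U$. So the corner is full, and its inclusion induces an equivalence of the
  categories of finitely generated projective modules.
\end{proof}

\subsection{Proper $G$-rings}

\begin{definition}
  A smooth $G$-ring $A$ is \emph{proper}, if there are a proper smooth $G$-set $S$ and a
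  decomposition $A=\bigoplus_{x\in S}A_x$ into ideals with $gA_x=A_{gx}$.
\end{definition}

\begin{lemma}\label{lem:proper}
  If $A$ is proper, then $\Wh_n^G(A)=0$ for all $n\in\IZ$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:formal} we can assume that $S$ is transitive. Fix $x\in S$ and put
  $L=G_x$. For every smooth $G$-set $S'$, extension by zero defines a functor
  \[
    F\colon\calb(L;A_x)[S']\to\calb(G;A)[S'],
  \]
  which is natural in $S'$. Let $s$ be a morphism between objects $(y,a,U)$ and
  $(y',a',U')$ in the image of $F$. Then $s(g)\in a'\cdot A\cdot ga\subseteq A_x\cap A_{gx}$.
  So $s$ has support in $L$ and values in $A_x$. This shows that $F$ is fully faithful.

  Now consider any object $(y,a,U)$ of the target, and write $a=\sum_z a_z$ with finitely
  many non-zero $a_z\in A_z$. Choose an open subgroup $U'\subseteq U$ fixing these $z$ and
  $a_z$. Then $(y,a,U)$ is a retract of $(y,a,U')$, which is the direct sum of the objects
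  $(y,a_z,U')$. If $gz=x$, then $(y,a_z,U')$ is isomorphic to the object
  $(gy,ga_z,gU'g^{-1})$, which lies in the image of $F$. Hence $F$ induces a weak
  equivalence on $\bfKinfty$.

  We have shown that $\bfK_A$ factorizes, up to natural weak equivalence, over the
  restriction from smooth $G$-sets to smooth $L$-sets. Since $L$ has a fixed point in
  $S_0$, the augmented simplicial $L$-set $S_0^{\bullet+1}\to G/G$ has an extra
  degeneracy. Therefore~\eqref{eq:simplicial-assembly} is a weak equivalence.
\end{proof}

\section{Graph products and their Fock spaces}\label{sec:Fock}

In this section and the next one we fix compact open subgroups $L'\subseteq L$ of $G$ such
that $[L:L']$ is invertible in $k$. Put $B=G/L$. For $b\in B$ let $X_b$ be the fiber of
$G/L'\to G/L$ over $b$. Then $\Omega(L,L')=\prod_{b\in B}X_b$.

Let $D_b=C(X_b;k)$, and let $D_b^0\subseteq D_b$ consist of the functions whose values add
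up to zero. This is a finitely generated free $k$-module. Our assumption on $[L:L']$
implies
\begin{equation}\label{eq:D-splits}
  D_b=k\oplus D_b^0.
\end{equation}
An element $g\in G$ induces isomorphisms $D_b\to D_{gb}$ which respect these
decompositions.

\subsection{Graph products}

By an \emph{admissible graph} we mean a locally finite $G$-invariant simplicial graph
$\Gamma$ with vertex set $B$. It need not be connected. The \emph{graph product}
$D_\Gamma$ is the quotient of the free product of the unital $k$-algebras $D_b$ by the
relations $dd'=d'd$, where $d\in D_b$, $d'\in D_{b'}$, and $b$ and $b'$ are adjacent in
$\Gamma$. It is a unital smooth $G$-ring.

\begin{lemma}\label{lem:colimit}
  The admissible graphs are directed by inclusion, and there is an isomorphism of smooth
  $G$-rings $\colim_\Gamma D_\Gamma\cong C(\Omega(L,L');k)$.
\end{lemma}

\begin{proof}
  The union of two admissible graphs is admissible. The $G$-orbit of any two-element
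  subset of $B$ is the edge set of an admissible graph, since the compact group $G_b$ has
  finite orbits on $B$. So in the colimit any two of the algebras $D_b$ commute, and the
  colimit is $\bigotimes_{b\in B}D_b=C(\Omega(L,L');k)$.
\end{proof}

\subsection{Right-angled Coxeter groups}

Fix an admissible graph $\Gamma$. Let $W$ be the group with generating set $B$ and
relations $b^2=e$ for all $b$, and $bb'=b'b$ for adjacent $b,b'$. The group $G$ acts on $W$
by automorphisms with open stabilizers. Denote the word length by $|w|$. We use the
following standard facts, see~\cite[Chapters~3 and~4]{Davis}.

\begin{itemize}
\item Two reduced words for the same element differ by a sequence of interchanges of
  consecutive letters which are adjacent in $\Gamma$;
\item We have $|bw|=|w|\pm1$ for $b\in B$ and $w\in W$;
\item If $b$ and $b'$ are adjacent, then every right coset of $\langle b,b'\rangle$
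  contains an element $w$ with $|bw|=|b'w|=|w|+1$ and $|bb'w|=|w|+2$.
\end{itemize}

In particular, the number $n_b(w)$ of occurrences of $b$ in a reduced word for $w$ is
well-defined. Put $\supp(w)=\{b\in B\mid n_b(w)>0\}$. For $\sigma\subseteq B$ put
$W_\sigma=\{w\in W\mid\supp(w)\subseteq\sigma\}$, and let $\St(\sigma)$ consist of the
elements of $\sigma$ and all their neighbors. If $\sigma$ is finite, then $\St(\sigma)$ is
finite. This is the reason for working with locally finite graphs.

Let $\des(w)\subseteq\supp(w)$ be the set of last letters of the reduced words for $w$. It
is non-empty for $w\ne e$, and we have $\des(gw)=g\des(w)$ for $g\in G$. It can be read off
from any one reduced word. Namely, $b\in\des(w)$ holds, if and only if $b$ has an
occurrence which is followed only by letters adjacent to $b$.

\begin{lemma}\label{lem:descent}
  Consider $\sigma\subseteq B$, $c\in W_\sigma$ and $w\notin W_{\St(\sigma)}$. Then
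  $cw\notin W_{\St(\sigma)}$ and $\des(cw)=\des(w)$.
\end{lemma}

\begin{proof}
  By induction over $|c|$ we can assume $c=b\in\sigma$. Left multiplication by $b$ changes
  none of the numbers $n_{b'}$ for $b'\ne b$, and hence $bw\notin W_{\St(\sigma)}$. So the
  claim is symmetric in $w$ and $bw$, and we can assume $|bw|>|w|$. Then a reduced word for
  $bw$ is obtained by writing $b$ in front of a reduced word for $w$. The new letter is
  followed by some letter outside $\St(\sigma)$, so this occurrence does not contribute to
  $\des(bw)$. For every other occurrence, the letters following it are unchanged.
\end{proof}

\subsection{The Fock space}

Put
\[
  V_w=\bigotimes_{b\in\supp(w)}(D_b^0)^{\otimes n_b(w)}
  \quad\text{and}\quad V=\bigoplus_{w\in W}V_w.
\]
Each $V_w$ is a finitely generated free $k$-module, and $V_e=k$. The group $G$ acts on $V$
with open stabilizers, and $g$ maps $V_w$ to $V_{gw}$.

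Fix $b\in B$. The set $W$ is the disjoint union of the pairs $\{w,bw\}$ with $|bw|>|w|$.
For such a pair we identify $V_{bw}=D_b^0\otimes V_w$, by placing the new factor first
among the factors $D_b^0$. Then~\eqref{eq:D-splits} yields
\[
  V_w\oplus V_{bw}=D_b\otimes V_w.
\]
Multiplication on the factor $D_b$ defines a unital action of $D_b$ on $V$. Suppose that
$b$ and $b'$ are adjacent and that $w$ is the shortest element of $\langle b,b'\rangle w$.
Then
\[
  V_w\oplus V_{bw}\oplus V_{b'w}\oplus V_{bb'w}=D_b\otimes D_{b'}\otimes V_w,
\]
where $D_b$ acts on the first factor and $D_{b'}$ acts on the second. So the two actions
commute, and we obtain a unital action of $D_\Gamma$ on $V$. It is compatible with the
actions of $G$.

\begin{definition}\label{def:K}
  Let $\calk$ be the ring of those $k$-linear maps $t\colon V\to V$ which have the
  following two properties:
  \begin{itemize}
  \item The map $t$ commutes with the action of some open subgroup of $G$;
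  \item There is a finite subset $C\subseteq W$ with
    $t(V_w)\subseteq\bigoplus_{c\in C}V_{cw}$ for all $w\in W$. We then say that $t$ is
    \emph{$C$-controlled}.
  \end{itemize}
\end{definition}

Conjugation turns $\calk$ into a unital smooth $G$-ring. An element of $D_b$ acts by an
$\{e,b\}$-controlled map. Hence we have constructed a unital homomorphism of smooth
$G$-rings
\begin{equation}\label{eq:representation}
  D_\Gamma\to\calk.
\end{equation}

\section{Splitting off the empty word}\label{sec:splitting}

We keep the notation of Section~\ref{sec:Fock}. The main result of this section is the
following.

\begin{theorem}\label{the:splitting}
  For every smooth $G$-ring $A$ and every $n\in\IZ$, the homomorphism $A\to A\otimes\calk$,
  $a\mapsto a\otimes1$, induces a split injection
  $\Wh_n^G(A)\to\Wh_n^G(A\otimes\calk)$.
\end{theorem}

Fix $A$, and abbreviate $h_n(M)=\Wh_n^G(A\otimes M)$ for a smooth $G$-ring $M$. If $M$ is
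proper, then $A\otimes M$ is proper and $h_*(M)=0$ by Lemma~\ref{lem:proper}. Torsionfree
$k$-modules are flat. So Lemma~\ref{lem:formal}~\eqref{lem:formal:excision} gives a long
exact sequence in $h_*$ for every invariant ideal with local units and torsionfree
quotient.

\subsection{Operators involving finitely many letters}

If $Y\subseteq W$ is invariant under some open subgroup of $G$, then the projection $p_Y$
of $V$ onto $\bigoplus_{w\in Y}V_w$ belongs to $\calk$. For a $C$-controlled $t\in\calk$ we
have
\begin{equation}\label{eq:moving}
  t\,p_Y=p_{CY}\,t\,p_Y\quad\text{and}\quad p_Y\,t=p_Y\,t\,p_{C^{-1}Y}.
\end{equation}
We write $p=p_{\{e\}}$. This is a $G$-fixed idempotent.

For finite sets $\tau\subseteq\sigma\subseteq B$ and $m\ge0$ define
\[
  Y(\sigma,\tau,m)=\Bigl\{w\in W_\sigma\Bigm|\sum_{b\notin\tau}n_b(w)\le m\Bigr\}.
\]
This set is invariant under the pointwise stabilizer of $\sigma$. For $c\in W$ we have
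\begin{align}
  c\cdot Y(\sigma,\tau,m)&\subseteq Y(\sigma\cup\supp(c),\tau,m+|c|);\label{eq:translate}\\
  Y(\sigma,\tau,m)\cap Y(\sigma',\tau',m')&\subseteq Y(\sigma,\tau\cap\tau',m+m').\label{eq:intersect}
\end{align}
For fixed $\tau$ the sets $Y(\sigma,\tau,m)$ are directed by inclusion. Put
\begin{align*}
  I_\tau&=\{t\in\calk\mid t=p_Y\,t\,p_Y\text{ for }Y=Y(\sigma,\tau,m)\text{ and some }\sigma,m\};\\
  I_r&=\sum_{|\tau|\le r}I_\tau\quad\text{for }r\ge0;\\
  I&=\bigcup_{r\ge0}I_r.
\end{align*}
By~\eqref{eq:moving} and~\eqref{eq:translate} these are two-sided ideals in $\calk$. We have
$gI_\tau=I_{g\tau}$, so $I_r$ and $I$ are $G$-invariant. Since
$Y(\sigma,\sigma,0)=W_\sigma$, the ideal $I$ consists of those $t\in\calk$ which satisfy
$t=p_{W_\sigma}\,t\,p_{W_\sigma}$ for some finite $\sigma\subseteq B$.

The projections $p_Y$, where $Y$ is a finite union of sets $Y(\sigma,\tau,m)$ with
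$|\tau|\le r$, lie in $I_r$ by inclusion and exclusion. An element $t\in\calk$ belongs to
$I_r$, if and only if $t=p_Y\,t\,p_Y$ for such a set $Y$. Hence $I_r$ has local units and
$\calk/I_r$ is torsionfree. The same is then true for $I$.

\begin{lemma}\label{lem:local-part}
  The homomorphism $k\to I$ sending $1$ to $p$ induces isomorphisms
  $\Wh_n^G(A)=h_n(k)\xrightarrow{\cong}h_n(I)$.
\end{lemma}

\begin{proof}
  The sets $Y(\sigma,\emptyset,m)$ are finite and exhaust $W$. Hence
  $I_0=\bigoplus_{w,w'}\hom_k(V_w,V_{w'})$. We get $pI_0p=kp$ and $I_0pI_0=I_0$. So
  $h_n(k)\to h_n(I_0)$ is bijective by Lemma~\ref{lem:formal}~\eqref{lem:formal:Morita}.

  Let $r\ge1$. The ring $I_r/I_{r-1}$ is the sum of the images $\overline{I}_\tau$ of the
  ideals $I_\tau$ with $|\tau|=r$. From~\eqref{eq:intersect} we conclude
  $I_\tau\cdot I_{\tau'}\subseteq I_{\tau\cap\tau'}$. Therefore
  $\overline{I}_\tau\cdot\overline{I}_{\tau'}=0$ for $\tau\ne\tau'$. Since each
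  $\overline{I}_\tau$ has local units, the sum is direct, i.e.,
  \[
    I_r/I_{r-1}=\bigoplus_{|\tau|=r}\overline{I}_\tau.
  \]
  The stabilizer of a non-empty finite subset of $B=G/L$ is compact and open. Hence
  $I_r/I_{r-1}$ is proper, and $h_n(I_{r-1})\to h_n(I_r)$ is bijective for all $n$. Now
  apply Lemma~\ref{lem:formal}~\eqref{lem:formal:colim}.
\end{proof}

\subsection{Operators preserving the last letters}

For a finite subset $\rho\subseteq B$ let $q_\rho\in\calk$ be the projection associated to
$\{w\in W\mid\des(w)=\rho\}$. These projections are pairwise orthogonal, $g$ sends
$q_\rho$ to $q_{g\rho}$, and $q_\emptyset=p$. Put
\[
  P=\{t\in\calk\mid tp=0\text{ and }tq_\rho=q_\rho t\text{ for all }\rho\}.
\]
This is a $G$-invariant subring of $\calk$ with unit $1-p$.

\begin{lemma}\label{lem:far-part}
  The composite $P\to\calk\to\calk/I$ induces isomorphisms
  $h_n(P)\xrightarrow{\cong}h_n(\calk/I)$.
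\end{lemma}

\begin{proof}
  We first show that $P\to\calk/I$ is surjective. Let $t\in\calk$ be $C$-controlled. Choose
  a finite set $\sigma$ with $C\subseteq W_\sigma$, and put $Y=W_{\St(\sigma)}$. Since
  $\St(\sigma)$ is finite, we have $p_Y\in I$ and hence $t\,p_Y\in I$. The map $t(1-p_Y)$
  vanishes on $V_w$ for $w\in Y$, in particular on $V_e$. For $w\notin Y$ it sends $V_w$ to
  $\bigoplus_{c\in C}V_{cw}$, and $\des(cw)=\des(w)$ by Lemma~\ref{lem:descent}. Hence
  $t(1-p_Y)\in P$. This proves $\calk=P+I$.

  The kernel of $P\to\calk/I$ is $P\cap I$. It has the local units $p_{W_\sigma}(1-p)$ for
  finite $\sigma$. If $w\in W_\sigma$, then $\des(w)\subseteq\sigma$. So an element of $I$
  is annihilated by all but finitely many of the $q_\rho$, and we obtain
  \[
    P\cap I=\bigoplus_{\rho\ne\emptyset}q_\rho\,I\,q_\rho,
  \]
  where $\rho$ runs through the non-empty finite subsets of $B$. Thus $P\cap I$ is proper,
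  and the claim follows from the long exact sequence.
\end{proof}

The ring $P$ contains infinite sums over the sets $\rho$, so Lemma~\ref{lem:proper} does
not apply to it. We will not need to know the groups $h_n(P)$.

\subsection{Proof of Theorem~\ref{the:splitting} and Theorem~\ref{the:injectivity}}

\begin{proof}[Proof of Theorem~\ref{the:splitting}]
  By Lemma~\ref{lem:far-part} the long exact sequence associated to $I\subseteq\calk$
  splits, and the two inclusions induce an isomorphism
  \[
    h_n(I)\oplus h_n(P)\xrightarrow{\cong}h_n(\calk).
  \]
  The unit $k\to\calk$ is the sum of the homomorphism $k\to I$ given by $p$ and the
  homomorphism $k\to P$ given by $1-p$. Their images are orthogonal. By
  Lemma~\ref{lem:formal}~\eqref{lem:formal:additivity}, the component of
  $h_n(k)\to h_n(\calk)$ in the summand $h_n(I)$ is the isomorphism of
  Lemma~\ref{lem:local-part}.
\end{proof}

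The following lemma is Theorem~\ref{the:injectivity} in the case $k=\IQ$.

\begin{lemma}\label{lem:injectivity-k}
  If $[L:L']$ is invertible in $k$, then
  $\Wh_n^G(A)\to\Wh_n^G\bigl(C(\Omega(L,L');A)\bigr)$ is injective for every smooth
  $G$-ring $A$ and every $n\in\IZ$.
\end{lemma}

\begin{proof}
  Let $z$ be an element of the kernel. We have
  $C(\Omega(L,L');A)=A\otimes C(\Omega(L,L');k)$. By Lemma~\ref{lem:colimit} and
  Lemma~\ref{lem:formal}~\eqref{lem:formal:colim} there is an admissible graph $\Gamma$
  such that $z$ is sent to zero in $\Wh_n^G(A\otimes D_\Gamma)$. Let $\calk$ be the ring
  associated to this graph. Because of~\eqref{eq:representation}, the element $z$ is sent to
  zero in $\Wh_n^G(A\otimes\calk)$. Theorem~\ref{the:splitting} implies $z=0$.
\end{proof}

\section{Passing to an ample groupoid}\label{sec:groupoid}

\subsection{A $G$-space on which the good subgroups act freely}

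Since $G$ is second countable, it has only countably many compact open subgroups. Define
the compact metrizable totally disconnected $G$-space
\begin{equation}\label{eq:Omega}
  \Omega=\prod_{(L,L')}\Omega(L,L'),
\end{equation}
where $L$ runs through the good subgroups of $G$ and $L'$ through the open subgroups of
$L$.

\begin{lemma}\label{lem:Omega}\
  \begin{enumerate}
  \item\label{lem:Omega:injective} The map $\Wh_n^G(A)\to\Wh_n^G(C(\Omega;A))$ is injective
    for every smooth $G$-ring $A$ and every $n\in\IZ$;
  \item\label{lem:Omega:free} For every good subgroup $L$ there is a continuous $L$-map
    $\theta_L\colon\Omega\to L$. In particular, $L$ acts freely on $\Omega$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{lem:Omega:injective} Enumerate the factors in~\eqref{eq:Omega}, and let $\Omega_i$
  be the product of the first $i$ of them. Lemma~\ref{lem:injectivity-k}, applied to the
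  smooth $G$-ring $C(\Omega_i;A)$, shows that $C(\Omega_i;A)\to C(\Omega_{i+1};A)$ induces
  an injection on $\Wh^G_n$. Now use $C(\Omega;A)=\colim_iC(\Omega_i;A)$.

  \eqref{lem:Omega:free} Choose open normal subgroups
  $L=L_0\supseteq L_1\supseteq\cdots$ of $L$ with trivial intersection, and set-theoretic
  sections $s_i\colon L/L_i\to L/L_{i+1}$ of the projections. Evaluating the coordinate in
  $\Omega(L,L_i)$ at $eL$ gives a continuous $L$-map $y_i\colon\Omega\to L/L_i$. Define
  $x_i\colon\Omega\to L/L_i$ inductively by $x_0=y_0$ and
  \[
    x_{i+1}=y_{i+1}\cdot s_i\bigl(\overline{y}_{i+1}^{\,-1}\cdot x_i\bigr),
  \]
  where $\overline{y}_{i+1}$ is the image of $y_{i+1}$ in $L/L_i$. The argument of $s_i$ is
  an $L$-invariant function. Hence $x_{i+1}$ is a continuous $L$-map, and it lifts $x_i$.
  The maps $x_i$ define the desired map to $\lim_iL/L_i=L$.
\end{proof}

Fix a good subgroup $U$ and put $T=\theta_U^{-1}(e)$. The action gives a homeomorphism
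$U\times T\to\Omega$. Let $\calg$ be the restriction of the transformation groupoid
$G\ltimes\Omega$ to $T$, i.e.,
\begin{equation}\label{eq:groupoid}
  \calg=\{(g,t)\in G\times T\mid gt\in T\}.
\end{equation}
The arrow $(g,t)$ has source $t$ and range $gt$. For every smooth $G$-set $S$, the groupoid
$\calg$ acts on the space $T\times S$ over $T$ by $(g,t)\cdot(t,x)=(gt,gx)$.

\begin{lemma}\label{lem:groupoid}
  The map
  \[
    \calg\to T\times G/U,\quad(g,t)\mapsto(gt,gU),
  \]
  is a $\calg$-equivariant homeomorphism. The groupoid $\calg$ is second countable,
  Hausdorff and ample, and has compact unit space. Its isotropy groups contain no element
  of prime order $q$ with $q\in k^\times$. In particular, $\calg$ is torsionfree if $k=\IQ$.
\end{lemma}

\begin{proof}
  Consider $(t',gU)\in T\times G/U$. The only element $h\in gU$ with $h^{-1}t'\in T$ is
  $h=g\cdot\theta_U(g^{-1}t')$, and it depends continuously on $t'$. So the map is a
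  homeomorphism. It is obviously equivariant, and it identifies the range map with the
  projection to $T$. Since $G/U$ is countable and discrete, and $T$ is compact, metrizable
  and totally disconnected, the second claim follows.

  The isotropy group at $t$ is $G_t$. Suppose that $g\in G_t$ has prime order
  $q\in k^\times$. Then $g$ normalizes the good subgroup $U'=\bigcap_ig^iUg^{-i}$, and
  $\langle g\rangle U'$ is again good. This group acts freely on $\Omega$ by
  Lemma~\ref{lem:Omega}~\eqref{lem:Omega:free}, a contradiction.
\end{proof}

\subsection{The assembly map for Steinberg algebras}\label{subsec:groupoid-assembly}

In this subsection $\calg$ may be any ample Hausdorff groupoid with unit space $T$. An
\emph{\'etale $\calg$-space} is a Hausdorff space $Z$ with a local homeomorphism $Z\to T$
and a continuous action of $\calg$. The non-degenerate right modules over the Steinberg
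algebra of $\calg\ltimes Z$ form a category which is equivalent to the category of
$\calg$-equivariant sheaves of right $R$-modules on $Z$, see~\cite{Steinberg-sheaves}. Let
$\calp(Z)$ be its subcategory of finitely generated projective objects. In particular,
$\bfKinfty(\calp(T))\simeq\bfKinfty(R\calg)$.

A map $f\colon Z\to Z'$ of \'etale $\calg$-spaces is a local homeomorphism. Summation over
its fibers defines a functor $f_!$ on equivariant sheaves. It is left adjoint to $f^*$,
which is exact and preserves colimits. Hence $f_!$ sends $\calp(Z)$ to $\calp(Z')$. This
construction is functorial up to coherent natural isomorphism, so after the usual
rectification $Z\mapsto\bfKinfty(\calp(Z))$ is a functor to spectra.

Write $Z^{[m]}$ for the $(m+1)$-fold fiber product of $Z$ over $T$. These spaces form a
simplicial \'etale $\calg$-space, and we obtain a map
\begin{equation}\label{eq:Cech}
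  \mathbf{a}_Z\colon\hocolim_{[m]\in\Delta^{\mathrm{op}}}\bfKinfty(\calp(Z^{[m]}))
  \to\bfKinfty(R\calg).
\end{equation}
The assembly map~\eqref{eq:assembly-groupoid} is $\pi_n(\mathbf{a}_{\calg})$, where $\calg$
acts on itself by left multiplication, and $\Wh_n(\calg;R)$ is the $n$-th homotopy group of
the cofiber of $\mathbf{a}_{\calg}$.

Equivariant sheaves on $\calg^{[m]}$ are the same as sheaves on the space $\calg^{(m)}$ of
composable $m$-tuples of arrows. Hence
$K_j(\calp(\calg^{[m]}))=C_c(\calg^{(m)};K_j(R))$. The skeletal filtration gives a
spectral sequence
\begin{equation}\label{eq:spectral}
  E^1_{m,j}=C_c(\calg^{(m)};K_j(R))\Longrightarrow H_{m+j}(\calg;\bfKinfty(R)),
\end{equation}
whose $E^2$-term is the groupoid homology $H_m(\calg;K_j(R))$.

\subsection{Comparing the assembly maps}

We return to the groupoid~\eqref{eq:groupoid}. Let $R$ be a unital $k$-algebra with trivial
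$G$-action.

\begin{lemma}\label{lem:comparison}\
  \begin{enumerate}
  \item\label{lem:comparison:sets} There is a weak equivalence
    $\bfK_{C(\Omega;R)}(S)\simeq\bfKinfty(\calp(T\times S))$, natural in the smooth $G$-set
    $S$ and in $R$;
  \item\label{lem:comparison:Wh} If $k=\IQ$, then there is an isomorphism
    $\Wh_n^G(C(\Omega;R))\cong\Wh_n(\calg;R)$, natural in $R$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  \eqref{lem:comparison:sets} Put $A=C(\Omega;R)$. Let $\mathcal{M}(S)$ be the abelian
  category of $S$-graded right $A$-modules $M=\bigoplus_{x\in S}M_x$ with a compatible
  smooth $G$-action satisfying $gM_x=M_{gx}$. An object $(x,a,U')$ of $\calb(G;A)[S]$
  determines the object $a_{U'}\cdot\calh(G;A)$ of $\mathcal{M}(S)$. Its part of degree $y$
  consists of the functions supported on $\{g\in G\mid g^{-1}x=y\}$. This object represents
  the functor $M\mapsto(M_x\cdot a)^{U'}$, which is exact since $U'$ is good, and which
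  preserves colimits. Together these functors detect the zero object. So we obtain a family
  of finitely generated projective generators of $\mathcal{M}(S)$. Evaluating the
  represented functors on the generators, one sees that the morphisms between them are
  exactly those of $\calb(G;A)[S]$. Hence $\bfK_A(S)$ is the $K$-theory of the category of
  finitely generated projective objects in $\mathcal{M}(S)$. A $G$-map $S\to S'$ acts by
  coarsening the grading.

  Taking compactly supported sections identifies the category of $G$-equivariant sheaves of
  right $R$-modules on $\Omega\times S$ with $\mathcal{M}(S)$, see~\cite[Section~1]{BZ}.
  Coarsening the grading corresponds to summation over fibers. The homeomorphism
  $U\times T\cong\Omega$ identifies $G\ltimes\Omega$ with the product of $\calg$ and the
  pair groupoid of the space $U$. Therefore restriction to $T\times S$ is an equivalence
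  from $G$-equivariant sheaves on $\Omega\times S$ to $\calg$-equivariant sheaves on
  $T\times S$. An inverse is given by pulling back along the projection
  $U\times T\times S\to T\times S$. Restriction commutes with summation over fibers and with
  extension of scalars.

  \eqref{lem:comparison:Wh} Put $Z=T\times S_0$. Then $Z^{[m]}=T\times S_0^{m+1}$. By
  assertion~\eqref{lem:comparison:sets}, the map~\eqref{eq:simplicial-assembly} for
  $A=C(\Omega;R)$ can be identified with $\mathbf{a}_Z$. It remains to compare
  $\mathbf{a}_Z$ and $\mathbf{a}_{\calg}$.

  Lemma~\ref{lem:groupoid} gives a map $\calg\cong T\times G/U\subseteq Z$ of \'etale
  $\calg$-spaces. Since $k=\IQ$, every $L\in\COP$ is good. So we also have the maps of
  \'etale $\calg$-spaces
  \[
    T\times G/L\to T\times G/U,\quad(t,gL)\mapsto\bigl(t,\;g\,\theta_L(g^{-1}t)\,U\bigr).
  \]
  They are well-defined because $\theta_L$ is an $L$-map, and together they give a map
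  $Z\to\calg$. Any two maps $f,f'\colon Z_1\to Z_2$ of \'etale $\calg$-spaces induce
  simplicially homotopic maps $Z_1^{[\bullet]}\to Z_2^{[\bullet]}$. A homotopy is given by
  applying $f$ to an initial segment of the coordinates and $f'$ to the remaining ones.
  Hence $\calg^{[\bullet]}\to Z^{[\bullet]}$ is a simplicial homotopy equivalence over $T$.
  It therefore identifies $\mathbf{a}_{\calg}$ with $\mathbf{a}_Z$.
\end{proof}

\subsection{Proof of Theorem~\ref{the:main} and Corollary~\ref{cor:main}}

\begin{proof}[Proof of Theorem~\ref{the:main}]
  Take $k=\IQ$. The groupoid~\eqref{eq:groupoid} has the required properties by
  Lemma~\ref{lem:groupoid}. The composite
  \[
    \Wh_n^G(R)\to\Wh_n^G(C(\Omega;R))\xrightarrow{\cong}\Wh_n(\calg;R)
  \]
  is injective by Lemma~\ref{lem:Omega}~\eqref{lem:Omega:injective} and
  Lemma~\ref{lem:comparison}~\eqref{lem:comparison:Wh}.
\end{proof}

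\begin{proof}[Proof of Corollary~\ref{cor:main}]
  \eqref{cor:main:implies} This follows directly from Theorem~\ref{the:main}.

  \eqref{cor:main:K0} and~\eqref{cor:main:negative} For a compact open subgroup $L$, the
  ring $\calh(L;R)$ is the directed union of the group rings $R[L/L']$ for open normal
  subgroups $L'\subseteq L$. These rings are regular, see~\cite[Section~7]{BL-Hecke}. Hence
  $K_j(\calh(L;R))=0$ for $j\le-1$. By~\eqref{eq:orbits},~\eqref{eq:simplicial-assembly}
  and~\eqref{eq:spectral}, the sources of both assembly maps vanish in negative degrees. In
  degree zero they are generated by the groups $K_0(\calh(L;R))$ and by $K_0(C(T;R))$
  respectively. So the groups $\Wh_0$ are the two cokernels in~\eqref{cor:main:K0}. For
  $n\le-1$ the groups $\Wh_n$ are the two $K$-groups in~\eqref{cor:main:negative}. Now apply
  Theorem~\ref{the:main}.

  \eqref{cor:main:Nil} The $K$-theory of regular rings is invariant under polynomial
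  extensions. Hence the augmentation $R[x]\to R$ induces isomorphisms on the sources of
  both assembly maps. It follows that the kernel of $\Wh_n^G(R[x])\to\Wh_n^G(R)$ is
  $N\!K_n(\calh(G;R))$, and that the kernel of $\Wh_n(\calg;R[x])\to\Wh_n(\calg;R)$ is
  $N\!K_n(R\calg)$. By naturality, the injection of Theorem~\ref{the:main} for $R[x]$ maps
  the first kernel into the second.
\end{proof}

\begin{remark}
  Conversely, Lemma~\ref{lem:comparison}~\eqref{lem:comparison:Wh} identifies the
  Farrell-Jones Conjecture for $R\calg$ with the one for $G$ with coefficients in
  $C(\Omega;R)$. So the statement to which we have reduced is itself an instance of the
  conjecture for td-groups with coefficients.
\end{remark}

\section{Characteristic $p$}\label{sec:characteristic-p}

The Hecke algebra $\calh(G;R)$ can be defined without assuming $\IQ\subseteq R$. It
suffices that $G$ has a compact open subgroup $U$ such that the index of every open
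subgroup of $U$ is invertible in $R$, see~\cite[Section~11]{BL-Hecke} and~\cite{Lueck}. In
this generality the Hecke algebras of compact open subgroups need not be unions of regular
rings, and one does not expect~\eqref{eq:assembly-G} to be bijective. Our argument still
shows that the obstruction is detected on an ample groupoid.

\begin{theorem}\label{the:characteristic-p}
  Let $R$ be a unital ring, and suppose that $G$ has a compact open subgroup $U$ as above.
  Then there is a second countable ample Hausdorff groupoid $\calg$ with compact unit space
  $T$, acting on $Z=T\times\coprod_{L\in\COP}G/L$, with the following properties:
  \begin{enumerate}
  \item No isotropy group of $\calg$ contains an element whose order is a prime which is
    invertible in $R$;
  \item For every $n\in\IZ$ the group $\Wh_n^G(R)$ embeds into the $n$-th homotopy group of
    the cofiber of the map $\mathbf{a}_Z$ of~\eqref{eq:Cech}.
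  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $k\subseteq\IQ$ be obtained from $\IZ$ by inverting all primes which are invertible in
  $R$. Then $R$ is a $k$-algebra and $U$ is good. Take the groupoid~\eqref{eq:groupoid}, and
  apply Lemma~\ref{lem:groupoid}, Lemma~\ref{lem:Omega}~\eqref{lem:Omega:injective} and
  Lemma~\ref{lem:comparison}~\eqref{lem:comparison:sets}.
\end{proof}

If $R$ is a field of characteristic $p$, then every element of finite order in an isotropy
group of this groupoid has $p$-power order. Our method does not remove this remaining
torsion, since the decomposition~\eqref{eq:D-splits} requires $[L:L']$ to be invertible.

\begin{thebibliography}{99}

\bibitem{ACM} G.~Arnone, G.~Corti\~nas, and D.~Mukherjee, \emph{Homology of Steinberg
  algebras}, preprint, 2024.

\bibitem{BL-Hecke} A.~Bartels and W.~L\"uck, \emph{On the algebraic $K$-theory of Hecke
  algebras}, arXiv:2204.07982.

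\bibitem{BL-inheritance} A.~Bartels and W.~L\"uck, \emph{Inheritance properties of the
  Farrell-Jones Conjecture for totally disconnected groups}, arXiv:2306.01518.

\bibitem{BL-padic} A.~Bartels and W.~L\"uck, \emph{Algebraic $K$-theory of reductive
  $p$-adic groups}, arXiv:2306.03452.

\bibitem{BL-almost} A.~Bartels and W.~L\"uck, \emph{Almost equivariant maps for
  td-groups}, arXiv:2306.00727.

\bibitem{BZ} I.~N. Bernstein and A.~V. Zelevinsky, \emph{Representations of the group
  $GL(n,F)$ where $F$ is a non-archimedean local field}, Russian Math. Surveys \textbf{31}
  (1976).

\bibitem{BS} S.~Braun and R.~Sauer, \emph{Volume and macroscopic scalar curvature}, Geom.
  Funct. Anal. \textbf{31} (2021).

\bibitem{CF} M.~Caspers and P.~Fima, \emph{Graph products of operator algebras}, J.
  Noncommut. Geom. \textbf{11} (2017).

\bibitem{CEKN} S.~Chakraborty, S.~Echterhoff, J.~Kranz, and S.~Nishikawa,
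  \emph{$K$-theory of noncommutative Bernoulli shifts}, Math. Ann. \textbf{388} (2024).

\bibitem{CL} G.~Corti\~nas and X.~Li, \emph{Discretisation in algebraic $K$-theory of
  independent ample groupoids and their Steinberg algebras}, arXiv:2610.38791.

\bibitem{Cuntz} J.~Cuntz, \emph{$K$-theory for certain $C^*$-algebras}, Ann. of Math.
  \textbf{113} (1981).

\bibitem{DL} J.~F. Davis and W.~L\"uck, \emph{Spaces over a category and assembly maps in
  isomorphism conjectures in $K$- and $L$-theory}, $K$-Theory \textbf{15} (1998).

\bibitem{Davis} M.~W. Davis, \emph{The geometry and topology of Coxeter groups}, Princeton
  University Press, 2008.

\bibitem{Germain} E.~Germain, \emph{$KK$-theory of reduced free-product $C^*$-algebras},
  Duke Math. J. \textbf{82} (1996).

\bibitem{HM} G.~Hjorth and M.~Molberg, \emph{Free continuous actions on zero-dimensional
  spaces}, Topology Appl. \textbf{153} (2006).

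\bibitem{Lueck} W.~L\"uck, \emph{Relative assembly maps and the $K$-theory of Hecke
  algebras in prime characteristic}, arXiv:2402.05278.

\bibitem{LR} W.~L\"uck and H.~Reich, \emph{The Baum-Connes and the Farrell-Jones
  conjectures in $K$- and $L$-theory}, Handbook of $K$-theory, Springer, 2005.

\bibitem{Ml} W.~M{\l}otkowski, \emph{$\Lambda$-free probability}, Infin. Dimens. Anal.
  Quantum Probab. Relat. Top. \textbf{7} (2004).

\bibitem{OpenAI} OpenAI, \emph{The Bass trace conjecture and the characteristic-zero
  Kaplansky idempotent conjecture}, preprint, 2026, github.com/openai/math.

\bibitem{Pimsner} M.~V. Pimsner, \emph{A class of $C^*$-algebras generalizing both
  Cuntz-Krieger algebras and crossed products by $\IZ$}, Free probability theory, Fields
  Inst. Commun. \textbf{12}, 1997.

\bibitem{Steinberg} B.~Steinberg, \emph{A groupoid approach to discrete inverse semigroup
  algebras}, Adv. Math. \textbf{223} (2010).

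\bibitem{Steinberg-sheaves} B.~Steinberg, \emph{Modules over \'etale groupoid algebras as
  sheaves}, J. Aust. Math. Soc. \textbf{97} (2014).

\bibitem{Suslin} A.~A. Suslin, \emph{Excision in integer algebraic $K$-theory}, Proc.
  Steklov Inst. Math. \textbf{208} (1995).

\bibitem{SW} A.~A. Suslin and M.~Wodzicki, \emph{Excision in algebraic $K$-theory}, Ann. of
  Math. \textbf{136} (1992).

\end{thebibliography}

\end{document}
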